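\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\ripl}{\mathrm{RIP}_L}
\newcommand{\sM}{(\mathbf{s},\mathbf{M})}
\newcommand{\kM}{(\mathbf{k},\mathbf{M})}
\newcommand{\dtwo}{\delta_{2\mathbf{s},\mathbf{M}}}
\newcommand{\dk}{\delta_{\mathbf{k},\mathbf{M}}}
\newcommand{\thr}{\delta^{\star}}
\newcommand{\sw}{\tilde{s}_w}
\newcommand{\sig}{\sigma_{\mathbf{s},\mathbf{M}}(x)_{1,w}}

\title{Sharp recovery thresholds for the RIP in levels}
\author{Claude}
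\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper has two aims. The first is to determine how small the Restricted Isometry constant in levels must be for $\ell^1$ minimisation to recover every vector with at most $s_i$ non-zero entries in the $i$th of $l$ levels. With $\kappa=(s_1+\dots+s_l)/\min_i s_i$ and all $s_i\ge2$, we prove stable and robust recovery whenever
\[
\dtwo<\frac{1}{\sqrt{1+\kappa}}\quad(\kappa\le3),\qquad
\dtwo<\frac{1}{1+\sqrt{(\kappa-1)/2}}\quad(\kappa\ge3).
\]
This improves the conditions of Bastounis and Hansen and of Traonmilin and Gribonval. Provided that the levels are long enough, the first bound is the exact threshold for every sparsity pattern. The second is exact up to an explicit rounding term, which vanishes for infinitely many patterns. We also treat level-dependent weights, other orders of the constant and levels with $s_i=1$. The second aim is to find out whether another convex regulariser can do better. We show that none improves on weighted $\ell^1$ norms, and deduce that the best threshold available to convex regularisation is $1/\sqrt{1+l}$ for $l\le3$ and is asymptotic to $\sqrt{2/l}$ for large $l$.
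\end{abstract}

\section{Introduction}

Compressed sensing originates in the work of Cand\`es, Romberg and Tao \cite{CRT} and Donoho \cite{Donoho}, who showed that sparse vectors can be found from few linear measurements by convex optimisation. The standard route to a guarantee that covers all sparse vectors at once is the Restricted Isometry Property (RIP); see \cite{FR}.

In imaging, the non-zero wavelet coefficients of a signal are spread unevenly over the scales, and good sampling schemes exploit this \cite{AHPR}. Bastounis and Hansen \cite{BH} demonstrated that the resulting matrices do not have the RIP at any useful order. They proposed the \emph{RIP in levels} as a replacement and proved that it implies recovery when its constant is small enough. The property was later established for multilevel random sampling \cite{LA,AAH}.

It remains to ask how small the constant has to be. For one level the answer is $1/\sqrt2$ \cite{CZ,DG}. For several levels the sufficient conditions in \cite{BH,TG} do not meet the counterexamples in \cite{BH,TGV}. We shall see that the threshold is governed by a single parameter, and that its formula changes when the threshold passes $1/2$.

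\subsection{Sparsity in levels and weighted $\ell^1$ minimisation}

Let $\mathbf M=(M_0,\dots,M_l)$ with $0=M_0<M_1<\dots<M_l=n$. The $i$th \emph{level} is $L_i=\{M_{i-1}+1,\dots,M_i\}$, and its length is $n_i$. For $x\in\C^n$ and a set $S$, the vector $x_S$ agrees with $x$ on $S$ and vanishes elsewhere. We write $x^i=x_{L_i}$.

\begin{definition}[Sparsity and RIP in levels \cite{AHPR,BH}]
Let $\mathbf k=(k_1,\dots,k_l)$ be positive integers. A set is \emph{$\kM$-sparse} if it has at most $k_i$ elements in $L_i$ for each $i$, and $\Sigma_{\mathbf k,\mathbf M}$ consists of the vectors with $\kM$-sparse support. The \emph{$\ripl$ constant} $\dk=\dk(U)$ of $U\in\C^{m\times n}$ is the least $\delta\ge0$ such that
\[
(1-\delta)\|x\|_2^2\le\|Ux\|_2^2\le(1+\delta)\|x\|_2^2\qquad\text{for all }x\in\Sigma_{\mathbf k,\mathbf M}.
\]
\end{definition}

Throughout, $\sM$ is a \emph{sparsity pattern} with $1\le s_i\le n_i$. Given weights $w_1,\dots,w_l>0$, we set
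\[
\|x\|_{1,w}=\sum_{i=1}^l w_i\|x^i\|_1,\qquad \sig=\min_{\widehat x\in\Sigma_{\mathbf s,\mathbf M}}\|x-\widehat x\|_{1,w},
\]
and we consider the problem
\begin{equation}\label{eq:min}
\min_{\widehat x\in\C^n}\|\widehat x\|_{1,w}\quad\text{subject to}\quad\|U\widehat x-y\|_2\le\epsilon.
\end{equation}
Ordinary $\ell^1$ minimisation is the case $w=\mathbf 1=(1,\dots,1)$. The quantity that we wish to compute is the following, called the sharp RIP constant in \cite{TVG}.

\begin{definition}[Recovery threshold]
A matrix $U$ \emph{fails} for a function $R:\C^n\to\R$ if some $x\in\Sigma_{\mathbf s,\mathbf M}$ is not the unique minimiser of $R$ on $\{\widehat x:U\widehat x=Ux\}$. The \emph{threshold} $\thr_{\mathbf k}(R)$ is the infimum of $\dk(U)$ over all matrices with $n$ columns that fail for $R$. We write $\thr_{\mathbf k}(w)$ when $R=\|\cdot\|_{1,w}$.
\end{definition}

\section{Known recovery conditions}

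\subsection{One level}

Cai and Zhang \cite{CZ} proved that $\delta_{ts}<\sqrt{(t-1)/t}$ suffices for $t\ge4/3$. Zhang and Li \cite{ZL} proved that $\delta_{ts}<t/(4-t)$ suffices for $t<4/3$. Neither bound can be increased uniformly in $s$ \cite{CZ}; for $t=2$ this goes back to Davies and Gribonval \cite{DG}. The same thresholds were recently obtained for the LASSO by R.~Y.~Zhang \cite{RZ}. Finding an expression for $\thr_{2s}$ in a fixed model, even for plain sparsity, was stated as an open question by Traonmilin, Vaiter and Gribonval \cite{TVG}.

\subsection{Several levels}

Let $\eta_w=\max_{i,j}w_i^2s_i/(w_j^2s_j)$ and $\eta=\eta_{\mathbf 1}$. The main theorem of \cite{BH} gives stable and robust recovery for $w=\mathbf 1$ under the condition
\begin{equation}\label{eq:BH}
\dtwo<\frac1{\sqrt{l(\sqrt\eta+1/4)^2+1}},
\end{equation}
with a factor $(l\eta)^{1/4}$ in the $\ell^2$ error. Examples in \cite{BH} show that the exponents of $l$ and $\eta$ cannot be improved. The best subsequent condition that we know of is that of Traonmilin and Gribonval \cite{TG}. For $l\ge2$ it reads
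\begin{equation}\label{eq:TG}
\dtwo<\frac1{\sqrt{2+l\eta_w}}.
\end{equation}
They also proposed the weights $w_i=s_i^{-1/2}$, for which $\eta_w=1$. Further guarantees for \eqref{eq:min} appear in \cite{AAH}.

In the other direction, Traonmilin, Gribonval and Vaiter \cite{TGV} studied the upper bound on $\thr_{2\mathbf s}$ that comes from projections with one-dimensional kernel. For one level they showed that the $\ell^1$ norm maximises this bound among coercive convex regularisers. For two levels they optimised it over the weights and found $w_i=s_i^{-1/2}$ to be nearly optimal. The value $1/\sqrt3$ arises in their work as a limiting upper bound, whereas \eqref{eq:TG} gives $1/2$.

\section{Main results}

We replace the pair $l,\eta_w$ by one number.

\begin{definition}[Effective number of levels]
Set
\[
\sw=\sum_{i=1}^lw_i^2s_i,\qquad \kappa_i=\frac{\sw}{w_i^2s_i},\qquad \kappa=\max_i\kappa_i.
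\]
We call $\kappa$ the \emph{effective number of levels}, and we define
\[
\Gamma(\kappa)=\begin{cases}\sqrt{1+\kappa},&1\le\kappa\le3,\\[2pt] 1+\sqrt{(\kappa-1)/2},&\kappa\ge3.\end{cases}
\]
\end{definition}

Note that $l\le\kappa\le1+(l-1)\eta_w$, that $\kappa=l$ when $w_i=s_i^{-1/2}$, and that $\sqrt{\kappa/2}\le\Gamma(\kappa)\le\sqrt{1+\kappa}$.

\begin{theorem}\label{thm:main}
Let $D=\Gamma(\kappa)$ if every $s_i\ge2$, and let $D=\min\{\sqrt{1+\kappa},\,\Gamma(\kappa)+1/7\}$ otherwise. Suppose that $U\in\C^{m\times n}$ satisfies
\begin{equation}\label{eq:cond}
\dtwo<1/D.
\end{equation}
If $\|Ux-y\|_2\le\epsilon$, then every solution $\widetilde x$ of \eqref{eq:min} obeys
\begin{align}
\|x-\widetilde x\|_{1,w}&\le C\left(\sig+\sqrt{\sw}\,\epsilon\right),\label{eq:main1}\\
\|x-\widetilde x\|_2&\le4\epsilon+2C\sqrt{\kappa\,\dtwo}\left(\frac{\sig}{\sqrt{\sw}}+\epsilon\right),\label{eq:main2}
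\end{align}
where $C=23\,(1-D\dtwo)^{-3/2}$.
\end{theorem}

Three comparisons with earlier work are in order.
\begin{enumerate}
\item Since $D^2\le2+(l-1)\eta_w$, condition \eqref{eq:cond} is strictly weaker than \eqref{eq:BH} for every pattern, and strictly weaker than \eqref{eq:TG} for every pattern and all weights.
\item The gain is not bounded by a constant. If $w=\mathbf 1$ and $\mathbf s=(s,\dots,s,ls)$, then \eqref{eq:BH} and \eqref{eq:TG} require a constant of about $1/l$, while \eqref{eq:cond} requires about $1/\sqrt l$.
\item The factor $\sqrt{\kappa\,\dtwo}$ is at most $(2\kappa)^{1/4}\le(2l\eta_w)^{1/4}$. Unlike the factor in \cite{BH}, it tends to zero with the $\ripl$ constant. Remark \ref{rem:l2} shows that it is needed.
\end{enumerate}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
$\mathbf s$ & $\kappa$ & Bound \eqref{eq:BH} & Bound \eqref{eq:TG} & Theorem \ref{thm:main}\\ \hline
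$(10,10)$ & 2 & 0.492 & 0.500 & $1/\sqrt3$\\
$(10,10,10)$ & 3 & 0.419 & 0.447 & $1/2$\\
$(10,\dots,10)$, nine levels & 9 & 0.258 & 0.302 & $1/3$\\
$(4,4,4,8,16,32,64)$ & 33 & 0.089 & 0.094 & $1/5$\\
$(2,100)$ & 51 & 0.096 & 0.099 & $1/6$\\ \hline
\end{tabular}
\caption{Bounds on $\dtwo$ for ordinary $\ell^1$ minimisation. By Theorem \ref{thm:sharp}, each entry of the last column is the exact threshold once the levels are long enough.}
\end{table}

The next result shows that Theorem \ref{thm:main} is sharp for individual patterns, without passing to a limit.

\begin{theorem}\label{thm:sharp}
Let $i$ be a level with $\kappa_i=\kappa$.
\begin{enumerate}
\item If $\kappa\le3$ and $n_i\ge4s_i$, then $\thr_{2\mathbf s}(w)=1/\sqrt{1+\kappa}$.
\item Let $\kappa>3$ and $J=s_i\sqrt{2(\kappa-1)}$. If $n_i\ge2s_i+\lceil J\rceil$, then
\begin{equation}\label{eq:round}
\frac1{\thr_{2\mathbf s}(w)}\ge\Gamma(\kappa)-\frac{\operatorname{dist}(J,\mathbb Z)^2}{2s_iJ}\ge\Gamma(\kappa)-\frac1{16s_i^2}.
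\end{equation}
In particular, $\thr_{2\mathbf s}(w)=1/\Gamma(\kappa)$ if $J$ is an integer and all the sparsities are at least $2$.
\end{enumerate}
\end{theorem}

With one level, part 1 gives $\thr_{2s}=1/\sqrt2$ for every $s$ and every $n\ge4s$, which answers the question of \cite{TVG} for the $\ell^1$ norm in this range. The separate treatment of $s_i=1$ in Theorem \ref{thm:main} cannot be avoided.

\begin{proposition}\label{prop:one}
There are two-level patterns with $s_1=1$ for which $\thr_{2\mathbf s}(\mathbf 1)<1/\Gamma(\kappa)$.
\end{proposition}

Theorem \ref{thm:main} is a special case of a result in which the order of the $\ripl$ is chosen separately in each level. For $D\ge1$, and with $t_+=\max\{t,0\}$, define
\[
\Psi_{s,k}(D)=\begin{cases}\left(\dfrac ks-1\right)(D^2-1)+(D-2)_+^2,&k\ge s+2,\\[8pt] D^2-1+(D-3)_+\left(D-\tfrac32\right),&(s,k)=(1,2).\end{cases}
\]
Each of these functions increases continuously from $0$ to $\infty$.

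\begin{theorem}\label{thm:general}
Suppose that each level has $k_i\ge s_i+2$ or $(s_i,k_i)=(1,2)$, and that $D>1$ satisfies
\begin{equation}\label{eq:Psi}
\kappa_i\le\Psi_{s_i,k_i}(D),\qquad i=1,\dots,l.
\end{equation}
Suppose also that $q:=D\,\dk(U)<1$, and let $\tau=2/\sqrt{(1-D^{-2})(1-q)}$. If $\|Ux-y\|_2\le\epsilon$, then every solution $\widetilde x$ of \eqref{eq:min} obeys
\begin{align}
\|x-\widetilde x\|_{1,w}&\le\frac4{1-\sqrt q}\left(\sig+\tau\sqrt{\sw}\,\epsilon\right),\label{eq:gen1}\\
(1-\dk)\|x-\widetilde x\|_2^2&\le4\epsilon^2+\frac{2\dk}{\min_iw_i^2k_i}\,\|x-\widetilde x\|_{1,w}^2.\label{eq:gen2}
\end{align}
\end{theorem}

For one level and $k=ts\ge s+2$, equality in \eqref{eq:Psi} gives $1/D=\sqrt{(t-1)/t}$ if $t\ge4/3$ and $1/D=t/(4-t)$ if $t<4/3$. Thus the two regimes continue those of \cite{CZ} and \cite{ZL}. With several levels, both regimes occur already at order $2\mathbf s$. The general condition is again optimal up to rounding.

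\begin{theorem}\label{thm:gensharp}
Suppose that $k_j\ge s_j+2$ for all $j$. Let $D$ be the least number satisfying \eqref{eq:Psi}, and let $i$ be a level at which equality holds. If $n_i\ge k_i(D+1)$, then
\[
D-\frac1{k_i-s_i}\le\frac1{\thr_{\mathbf k}(w)}\le D.
\]
\end{theorem}

Finally, we show that nothing is gained by leaving the class of weighted $\ell^1$ norms.

\begin{theorem}\label{thm:convex}
Let $R:\C^n\to\R$ be convex. Then $\thr_{\mathbf k}(R)\le\sup_w\thr_{\mathbf k}(w)$ for every $\mathbf k$. Moreover:
\begin{enumerate}
\item If $l\le3$ and $n_i\ge4s_i$ for all $i$, then $\thr_{2\mathbf s}(R)\le1/\sqrt{1+l}$.
\item If $l>3$ and $n_i\ge(3+\sqrt{2l})s_i$ for all $i$, then
\[
\frac1{\thr_{2\mathbf s}(R)}\ge\Gamma(l)-\frac1{16\min_is_i^2}.
\]
The last term may be omitted when $2(l-1)$ is a perfect square.
\end{enumerate}
\end{theorem}

By Theorem \ref{thm:main}, the weights $w_i=s_i^{-1/2}$ attain the bound in part 1. When all $s_i\ge2$, they attain the bound in part 2 up to its last term. All of our constructions are real, and the results hold over $\R$ with the same proofs.

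\section{Conclusions and open problems}

The size of the $\ripl$ constant needed for weighted $\ell^1$ minimisation is set by the effective number of levels $\kappa$. Weights reduce $\kappa$ to $l$, and no convex regulariser removes the remaining decay $\sqrt{2/l}$. This separates convex regularisation from the iterative and greedy algorithms of \cite{ABK}, whose $\ripl$ conditions, imposed at a fixed multiple of $\mathbf s$, do not involve $l$. Two questions are left open.
\begin{itemize}
\item What is the exact threshold when $\kappa>3$ and either $J$ is not an integer or some sparsity equals $1$? Our bounds locate its reciprocal within $1/(16s_i^2)$ in the first case and within a further $1/7$ in the second.
\item How does the threshold increase when the levels are too short to contain our examples?
\end{itemize}

\section{Proofs}

We prove Theorem \ref{thm:general} first and deduce Theorem \ref{thm:main} from it. The counterexamples follow.

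\subsection{Proof of Theorem \ref{thm:general}}

The argument compares two random sparse vectors. Sparsifying the small entries of a vector and using them in both is the method of Cai and Zhang \cite{CZ}, which also underlies \cite{TG}. Averaging over subsets of the large entries is an idea from the low-order theory \cite{ZL}; indeed, for $k<4s/3$ the ratio $\beta/\alpha$ in Lemma \ref{lem:frac} is the square of the one-level constant in \cite{RZ}. The additional ingredients here are an estimate that can be summed over levels, with a different choice in each, and a way of keeping a non-integer number of large entries without loss.

Let $\delta=\dk=q/D$. We may assume that $\delta>0$, since the proof works for any upper bound on $\dk$ below $1/D$. Define the Hermitian quadratic form
\[
P[v]=(1+\delta)\|v\|_2^2-\|Uv\|_2^2.
\]
It need not be positive, but
\begin{equation}\label{eq:P}
0\le P[v]\le2\delta\|v\|_2^2\qquad\text{for }v\in\Sigma_{\mathbf k,\mathbf M}.
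\end{equation}
All random variables below take finitely many values. For a random vector $X$, put
\[
\V(X)=\E P[X-\E X]=\E P[X]-P[\E X].
\]
As with the usual variance, $\V$ is additive over independent summands, and
\begin{equation}\label{eq:total}
\V(X)=\E\,\V(X\mid\xi)+\V(\E[X\mid\xi])
\end{equation}
for any random variable $\xi$. By \eqref{eq:P}, $\V(X)\ge0$ if $X$ is supported in a fixed $\kM$-sparse set. We shall also use the polytope lemma of \cite{CZ}.

\begin{lemma}\label{lem:poly}
Let $p\ge1$ be an integer, and suppose that $\|v\|_\infty\le\mu$ and $\|v\|_1\le p\mu$. There is a random $p$-sparse vector $u$, supported in $\operatorname{supp}v$, with $\E u=v$ and $|u_j|\in\{0,\mu\}$ for all $j$. If $\|v\|_1=p\mu>0$, then $u$ has exactly $p$ non-zero entries.
\end{lemma}

\begin{proof}
Assume $\mu>0$. The vector $(|v_j|/\mu)_j$ lies in the polytope $\{t\in[0,1]^n:\sum_jt_j\le p\}$, whose vertices have entries in $\{0,1\}$. Write it as the mean of a random vertex, multiply by $\mu$ and restore the phases. The last claim follows from $\|v\|_1\le\E\|u\|_1\le p\mu$.
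\end{proof}

\subsubsection{Estimates within one level}

Fix a level and write $s,k$ for $s_i,k_i$. For $h$ supported in this level, let $S$ index $s$ of its largest entries in the level, and set
\[
z=h-h_S,\qquad a=\|h_S\|_2,\qquad b=\|z\|_1/\sqrt s.
\]
Then $\|z\|_\infty\le a/\sqrt s$.

\begin{definition}[Attainable pair]
A pair $(\alpha,\beta)$ is \emph{attainable} if for every such $h$ there are a vector $g$ and random $k$-sparse vectors $X,Y$, all supported in the level, such that
\begin{enumerate}
\item[(a)] $g$ is $2k$-sparse and $g_j=\lambda_jh_j$ with $0\le\lambda_j\le D$;
\item[(b)] $\E X=h+g$, $\E Y=h-g$ and $\V(Y)\le\V(X)$;
\item[(c)] $2(D+1)\langle h,g\rangle-\E\|X\|_2^2\ge\alpha a^2-\beta b^2$ and $D\langle h,g\rangle\ge\alpha a^2$.
\end{enumerate}
\end{definition}

For real $0<r\le s$, define
\[
\alpha(r)=(D+1)^2\,\frac rs-2(D+1),\qquad\beta(r)=\frac s{k-r}.
\]
We write $A=\alpha(s)=D^2-1$. For an integer $1\le r\le s$, let $H_r=(s/r)h_{S'}$, where $S'$ is a uniformly random $r$-element subset of $S$, independent of all other choices. Then
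\[
\E H_r=h_S,\qquad\E\|H_r\|_2^2=sa^2/r,\qquad\V(H_r)\ge0.
\]
We also put $H_0=0$.

\begin{lemma}\label{lem:int}
The pair $(\alpha(r),\beta(r))$ is attainable for every integer $r$ with $s/(D+1)\le r\le s$.
\end{lemma}

\begin{proof}
Let $\lambda=(D+1)r/s-1\in[0,D]$, so that $\alpha(r)=(D+1)(\lambda-1)\le D\lambda$. Put $p=k-r$, $\mu=\|z\|_1/p$ and $B=\{j:|z_j|>\mu\}$. Then $|B|<p$ and $\|z-z_B\|_1\le(p-|B|)\mu$. Lemma \ref{lem:poly} gives a $(p-|B|)$-sparse $u$ with mean $z-z_B$ and $\|u\|_2^2\le p\mu^2=\beta(r)b^2$. Take
\begin{gather*}
g=\lambda h_S+Dz_B,\\
X=(1+\lambda)H_r+(1+D)z_B+u,\qquad Y=(1-\lambda)H_r+(1-D)z_B+u.
\end{gather*}
Both $X$ and $Y$ are $k$-sparse, and $\V(X)-\V(Y)=4\lambda\V(H_r)\ge0$. Hence (a) and (b) hold. The three summands of $X$ have disjoint supports, so
\[
2(D+1)\langle h,g\rangle-\E\|X\|_2^2=\alpha(r)a^2+A\|z_B\|_2^2-\E\|u\|_2^2.
\]
Together with $\langle h,g\rangle\ge\lambda a^2$, this gives (c).
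\end{proof}

For $D>2$ we need $r=3s/(D+1)$, which is usually not an integer and may be smaller than $1$.

\begin{lemma}\label{lem:frac}
Let $D>2$, $k\ge s+2$ and $r=3s/(D+1)$. Then $(\alpha(r),\beta(r))=(D+1,\,s/(k-r))$ is attainable.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:int} we may assume that $r=r_0+f$, where $r_0$ is an integer and $0<f<1$. Set
\[
r_1=r_0+1\le s,\quad p=k-r,\quad p_0=k-r_0,\quad p_1=k-r_1,\quad\nu=f(1-f).
\]
Then $p_1\ge2$ and $p\ge3-f$.

\textbf{Step I: small tails.} Suppose that $sb\le p_0a$. Since $p_0^2\le9pp_1$,
\[
\big(\alpha(r_1)-\alpha(r)\big)a^2-\big(\beta(r_1)-\beta(r)\big)b^2=\frac{1-f}s\left((D+1)^2a^2-\frac{s^2b^2}{pp_1}\right)\ge0.
\]
As $\alpha(r_1)\ge\alpha(r)$, the vectors supplied by Lemma \ref{lem:int} for $r_1$ have the required properties.

From now on, let $sb>p_0a$. Then $z\ne0$ and $\|z\|_\infty\le\|z\|_1/p_0$. Lemma \ref{lem:poly} gives a vector $u_0$ with mean $z$ and exactly $p_0$ non-zero entries, each of modulus $\|z\|_1/p_0$. Obtain $u_1$ by deleting one of these entries uniformly at random and multiplying by $p_0/p_1$. For $j=0,1$ we have $\E u_j=z$ and $\|u_j\|_2^2=sb^2/p_j$. Write $T_j=\V(u_j)$ and $W_j=\V(H_{r_j})\ge0$. Given $u_0$, the vector $u_1$ has mean $u_0$ and is supported in a fixed set of size $p_0\le k$. Thus \eqref{eq:total} gives
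\begin{equation}\label{eq:T}
T_0\le T_1.
\end{equation}

\textbf{Step II: the vectors $g$ and $X$.} Let $\xi\in\{0,1\}$ be an independent random variable with mean $f$, and take
\[
g=2h_S,\qquad X=\frac{3r_\xi}rH_{r_\xi}+\frac{p_\xi}pu_\xi.
\]
Then $X$ is $k$-sparse and
\[
\E\|X\|_2^2=\frac{9sa^2}r+\frac{sb^2}p=3(D+1)a^2+\beta(r)b^2,
\]
so (a) and (c) hold. With $\zeta=3h_S/r-z/p$, we have $\E[X\mid\xi]=h+g+(\xi-f)\zeta$. Hence $\E X=h+g$ and
\begin{equation}\label{eq:VX}
\V(X)=\nu P[\zeta]+\frac9{r^2}\E[r_\xi^2W_\xi]+\frac1{p^2}\E[p_\xi^2T_\xi].
\end{equation}
The sign of $P[\zeta]$ is unknown, so we make the same term appear in $\V(Y)$. We choose a real random variable $\theta$ with mean $0$ and variance $\nu$, and arrange that
\begin{equation}\label{eq:Ymean}
\E[Y\mid\theta]=h-g+\theta\zeta=\left(\frac{3\theta}r-1\right)h_S+\left(1-\frac\theta p\right)z.
\end{equation}
For any $t>0$, the mean-zero variable with values $t$ and $-\nu/t$ has variance $\nu$. We pick $t$ so that one coefficient in \eqref{eq:Ymean} vanishes at $\theta=t$.

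\textbf{Step III: the vector $Y$ when $r_0\ge1$.} Take $t=p$. If $\theta=p$, let $Y=(3p/r-1)h_S$. The other value, $\theta=-\nu/p$, has probability $\omega=p^2/(p^2+\nu)$. On this event, draw $\xi'\in\{0,1\}$ with $\mathbb P(\xi'=j)=\omega\,\mathbb P(\xi=j)\,p_j^2/p^2$. These probabilities sum to one because $\E p_\xi^2=p^2+\nu$. Then let
\[
Y=-\left(1+\frac{3\nu}{rp}\right)H_{r_{\xi'}}+\frac1\omega u_{\xi'}.
\]
The vector $Y$ is $k$-sparse and satisfies \eqref{eq:Ymean}. By \eqref{eq:total},
\[
\V(Y)=\nu P[\zeta]+\frac{\omega^2}{r^2p^2}\left(r+\frac{3\nu}p\right)^2\E[p_\xi^2W_\xi]+\frac1{p^2}\E[p_\xi^2T_\xi].
\]
Since $p\ge3-f$, we have $p_j/p\le3/(3-f)$ and $3\nu/p\le2(1-f)$. Therefore, for $j=0,1$,
\[
\frac{\omega p_j}p\left(r+\frac{3\nu}p\right)\le\frac{3(r_0+2-f)}{3-f}\le3r_0\le3r_j.
\]
Comparison with \eqref{eq:VX} gives $\V(Y)\le\V(X)$.

\textbf{Step IV: the vector $Y$ when $r_0=0$.} Now $r=f$, $p_0=k$ and $p_1=k-1$. Take $t=f/3$. If $\theta=f/3$, let $Y=(1-\theta/p)u_0$. The other value, $\theta=-3(1-f)$, has probability $f/(9-8f)$. On this event let
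\[
Y=-\frac{9-8f}fH_1+\frac{k+3-4f}pu_1.
\]
Again $Y$ is $k$-sparse and satisfies \eqref{eq:Ymean}. We obtain
\[
\V(Y)=\nu P[\zeta]+\frac{9-8f}fW_1+c_0T_0+c_1T_1,\qquad c_1=\frac{f(k+3-4f)^2}{(9-8f)p^2},
\]
where $c_0+c_1=\E(1-\theta/p)^2=1+\nu/p^2$. In \eqref{eq:VX}, the coefficient of $W_1$ is $9/f$, that of $T_1$ is $f(k-1)^2/p^2$, and those of $T_0$ and $T_1$ also sum to $1+\nu/p^2$. By \eqref{eq:T}, it is enough to check that
\[
(k+3-4f)^2\le(9-8f)(k-1)^2.
\]
The left side is convex in $f$ and the right side is affine. Equality holds at $f=1$, and the inequality holds at $f=0$ because $k\ge3$.
\end{proof}

The last inequality is false for $k=2$, and there we use a weaker pair.

\begin{lemma}\label{lem:one}
Let $(s,k)=(1,2)$, $D>3$ and $f=3/(D+1)$. Then $\big(\frac23(D+1),\frac1{2-f}\big)$ is attainable.
\end{lemma}

\begin{proof}
If $b\le2a$, the vectors from Lemma \ref{lem:int} with $r=1$ suffice, because $\beta(1)=1$ and $A-\frac23(D+1)>4$. Otherwise define $u_0,u_1,T_0,T_1$ and $\xi$ as above, with $p_0=2$, $p_1=1$ and $p=2-f$. Take
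\[
g=h_S,\qquad X=\frac{2\xi}fh_S+\frac{p_\xi}pu_\xi,\qquad\zeta=\frac2fh_S-\frac zp.
\]
Then $\E X=h+g$ and $\E\|X\|_2^2=\frac43(D+1)a^2+b^2/p$, so (a) and (c) hold. The vector $2h_S/f-u_1/p$ is $2$-sparse and has mean $\zeta$. Hence \eqref{eq:P} gives $P[\zeta]+T_1/p^2\ge0$, and
\[
\V(X)=f(1-f)P[\zeta]+\frac{4(1-f)T_0+fT_1}{p^2}\ge\frac{4(1-f)T_0+f^2T_1}{p^2}.
\]
As $4(1-f)+f^2=p^2$, the right side is $\V(Y)$ for the vector $Y$ that equals $u_1$ with probability $f^2/p^2$ and $u_0$ otherwise. Its mean is $z=h-g$.
\end{proof}

The next lemma selects a pair according to the relative size of $a$ and $b$.

\begin{lemma}\label{lem:scalar}
Suppose that $\Psi:=\Psi_{s,k}(D)\ge1$. For any real numbers $a,b\ge0$ there is an attainable pair $(\alpha,\beta)$ such that
\begin{align}
\alpha a^2-\beta b^2&\ge A(a-b)^2&&\text{if }a\ge b,\label{eq:pos}\\
(\Psi-1)(\alpha a^2-\beta b^2)&\ge-A(a-b)^2&&\text{if }a<b.\label{eq:neg}
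\end{align}
\end{lemma}

\begin{proof}
Let $(\alpha_*,\beta_*)$ be the pair from Lemma \ref{lem:frac} or Lemma \ref{lem:one} when one of these applies, and $(A,\beta(s))$ otherwise. In the three cases, $A(1/\beta_*-1/\alpha_*)$ equals
\[
\frac ksA-4(D-1),\qquad2A-\frac92(D-1),\qquad\left(\frac ks-1\right)A-1
\]
respectively, and in each case this is $\Psi-1$. So \eqref{eq:neg} follows from the identity
\[
\left(\frac1{\beta_*}-\frac1{\alpha_*}\right)(\alpha_*a^2-\beta_*b^2)+(a-b)^2=\frac{(\alpha_*a-\beta_*b)^2}{\alpha_*\beta_*}.
\]

Now let $a\ge b$. If $\beta(s)\le A$, the pair $(A,\beta(s))$ satisfies \eqref{eq:pos}, because $a^2-b^2\ge(a-b)^2$. Since $\Psi\ge1$, this covers the cases $D\le2$ and $(s,k)=(1,2)$.

Suppose then that $D>2$ and $k\ge s+2$. From $\Psi\ge1$ we get $\beta_*\le\alpha_*=D+1$. If $Db\ge(D-2)a$, then $a+b\ge(D-1)(a-b)$, and so
\[
\alpha_*a^2-\beta_*b^2\ge(D+1)(a^2-b^2)\ge A(a-b)^2.
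\]
If $Db<(D-2)a$, put $t=sb/((D+1)a)$ and use Lemma \ref{lem:int} with $r=s-\lfloor t\rfloor\ge sD/(D+1)$. Since $s-r\le t<k-r$,
\[
\alpha(r)a^2-\beta(r)b^2\ge Aa^2-2(D+1)ab.
\]
This is at least $A(a-b)^2$, because $(D-1)(2a-b)\ge(D-1)(D+2)a/D\ge2a$.
\end{proof}

\subsubsection{Combining the levels}

\begin{lemma}[Robust nullspace property]\label{lem:nsp}
Under the hypotheses of Theorem \ref{thm:general}, every $h\in\C^n$ and every $\sM$-sparse set $S$ satisfy
\[
\|h_S\|_{1,w}\le\sqrt q\,\|h_{S^c}\|_{1,w}+\tau\sqrt{\sw}\,\|Uh\|_2.
\]
\end{lemma}

\begin{proof}
It suffices to treat the set $S$ that indexes the $s_i$ largest entries of $h$ in each level. Let $a_i,b_i$ be the quantities $a,b$ for $h^i$, and put $d_i=a_i/\sqrt q-b_i$. Since $\Psi_{s_i,k_i}(D)\ge\kappa_i\ge1$, we may apply Lemma \ref{lem:scalar} to the numbers $a_i/\sqrt q$ and $b_i$. This gives attainable pairs $(\alpha_i,\beta_i)$. We shall bound
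\[
Z=\sum_{i=1}^l\left(\frac{\alpha_ia_i^2}q-\beta_ib_i^2\right)
\]
from above and from below.

Choose $g^i,X^i,Y^i$ satisfying (a)--(c) for $h^i$, independently in different levels, and let $g,X,Y$ be their sums. Then $X,Y\in\Sigma_{\mathbf k,\mathbf M}$ and $\V(Y)\le\V(X)$. By \eqref{eq:P},
\[
P[h+g]-P[h-g]\le\E P[X]-\E P[Y]\le2\delta\,\E\|X\|_2^2.
\]
The left side equals $4(1+\delta)\langle h,g\rangle-4\operatorname{Re}\langle Uh,Ug\rangle$. Put $\gamma=\sqrt{D\langle h,g\rangle}$. Dividing by $2\delta=2q/D$ and using both parts of (c), we find that
\[
\frac{2D}q\operatorname{Re}\langle Uh,Ug\rangle\ge\sum_i(\alpha_ia_i^2-\beta_ib_i^2)+\frac{2(1-q)}q\gamma^2\ge Z+\frac{1-q}q\gamma^2.
\]
By (a), $\|g\|_2\le\gamma$, and $g$ is a sum of two disjointly supported vectors in $\Sigma_{\mathbf k,\mathbf M}$. Hence $\|Ug\|_2\le\sqrt{2(1+\delta)}\,\gamma\le2\gamma$, and
\begin{equation}\label{eq:Zup}
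Z\le\frac{4D\gamma\|Uh\|_2-(1-q)\gamma^2}q\le\frac{4D^2\|Uh\|_2^2}{q(1-q)}=\frac{A\tau^2}q\|Uh\|_2^2.
\end{equation}

For the lower bound, let $c_i=w_i\sqrt{s_i}$ and $I=\{i:d_i\ge0\}$, and set
\[
t_1=\sum_{i\in I}c_id_i,\qquad t_2=\sum_{i\notin I}c_i|d_i|,\qquad N=\sum_{i\in I}c_i^2\le\sw.
\]
The Cauchy--Schwarz inequality within each level gives
\begin{equation}\label{eq:diff}
\|h_S\|_{1,w}-\sqrt q\,\|h_{S^c}\|_{1,w}\le\sqrt q\,(t_1-t_2).
\end{equation}
We may therefore assume that $t_1>t_2$, so that $N>0$. For $i\notin I$, condition \eqref{eq:Psi} gives
\[
c_i^2\big(\Psi_{s_i,k_i}(D)-1\big)\ge\sw-c_i^2\ge N.
\]
Consequently, by \eqref{eq:pos} and \eqref{eq:neg},
\[
\frac ZA\ge\sum_{i\in I}d_i^2-\frac1N\sum_{i\notin I}c_i^2d_i^2\ge\frac{t_1^2-t_2^2}N\ge\frac{(t_1-t_2)^2}{\sw}.
\]
Combining this with \eqref{eq:Zup} and \eqref{eq:diff} proves the lemma.
\end{proof}

The $\ell^2$ estimate uses Maurey's empirical method, in the manner of Oliveira's transfer principle \cite{Oliveira}.

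\begin{lemma}\label{lem:l2}
Every $h\in\C^n$ satisfies $(1-\delta)\|h\|_2^2\le\|Uh\|_2^2+2\delta\sum_i\|h^i\|_1^2/k_i$.
\end{lemma}

\begin{proof}
In level $i$, Lemma \ref{lem:poly} gives a $1$-sparse $u$ with mean $h^i$ and $\|u\|_2\le\|h^i\|_1$. If $u'$ is an independent copy, then $\V(u)=\frac12\E P[u-u']\ge0$, since $k_i\ge2$. Let $X^i$ be the average of $k_i$ independent copies of $u$, and let $X=\sum_iX^i$ with independent summands. Then $X\in\Sigma_{\mathbf k,\mathbf M}$, $\E X=h$ and $\V(X)\ge0$. Hence
\[
P[h]\le\E P[X]\le2\delta\,\E\|X\|_2^2\le2\delta\Big(\|h\|_2^2+\sum_i\|h^i\|_1^2/k_i\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $h=\widetilde x-x$, so that $\|Uh\|_2\le2\epsilon$. Write $\sigma=\sig$, and choose an $\sM$-sparse set $S$ with $\|x_{S^c}\|_{1,w}=\sigma$. From $\|\widetilde x\|_{1,w}\le\|x\|_{1,w}$ we get $\|h_{S^c}\|_{1,w}\le\|h_S\|_{1,w}+2\sigma$. Lemma \ref{lem:nsp} then gives
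\[
\|h_{S^c}\|_{1,w}\le\frac{2\sigma+2\tau\sqrt{\sw}\,\epsilon}{1-\sqrt q}.
\]
A second application of the lemma gives the same bound for $\|h_S\|_{1,w}$. This proves \eqref{eq:gen1}, and \eqref{eq:gen2} follows from Lemma \ref{lem:l2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We verify \eqref{eq:Psi} for $\mathbf k=2\mathbf s$. If $s\ge2$, then $\Psi_{s,2s}(D)$ equals $D^2-1$ for $D\le2$ and $1+2(D-1)^2$ for $D\ge2$. Thus $\Psi_{s,2s}(\Gamma(\kappa))=\kappa$, and the value of $D$ in the theorem is always at least $\Gamma(\kappa)$.

If $s=1$, then $\Psi_{1,2}(\sqrt{1+\kappa})\ge\kappa$. The other value, $D=\Gamma(\kappa)+1/7$, is used only when $\kappa>3$. In that case $t=\sqrt{(\kappa-1)/2}>1$, and
\[
\Psi_{1,2}(D)\ge1+2(D-1)\left(D-\tfrac54\right)=1+2\left(t+\tfrac17\right)\left(t-\tfrac3{28}\right)\ge1+2t^2=\kappa.
\]

So Theorem \ref{thm:general} applies. Since $D\ge\sqrt2$, we have $\tau\le2\sqrt2/\sqrt{1-q}$ and $1-\dtwo\ge1/4$. Also $4/(1-\sqrt q)\le8/(1-q)$ and $\min_iw_i^2k_i=2\sw/\kappa$. Substituting into \eqref{eq:gen1} and \eqref{eq:gen2} gives \eqref{eq:main1} and \eqref{eq:main2}.\qed

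\subsection{Proofs of Theorems \ref{thm:sharp} and \ref{thm:gensharp}}

The lower bounds on $\thr$ follow from Theorems \ref{thm:main} and \ref{thm:general}, so it remains to construct matrices that fail. A matrix fails for $\|\cdot\|_{1,w}$ if and only if its kernel contains some $h\ne0$ with
\begin{equation}\label{eq:bad}
\|h_S\|_{1,w}\ge\|h_{S^c}\|_{1,w}
\end{equation}
for an $\sM$-sparse set $S$. Indeed, in this case $h_S$ and $-h_{S^c}$ have the same measurements, and the converse follows from the triangle inequality. In this subsection $s=s_i$ and $k=k_i$, and $S$ is a fixed set with exactly $s_j$ elements in each level $L_j$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}, part 1]
We construct a symmetric matrix $F$, compute its spectrum, and then obtain $U$ from it.

\textbf{Step I.} Write $D=\sqrt{1+\kappa}=2\cos\phi$, which is possible because $\kappa\le3$. Choose $T\subset L_i\setminus S$ with $|T|=3s$. Let $v\in\R^n$ equal $w_j/(Dw_i\sqrt s)$ on $(S\cup T)\cap L_j$ for each $j$, and zero elsewhere. Then
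\[
\|v_S\|_2^2=\kappa/D^2,\qquad\|v_T\|_2^2=3/D^2,\qquad\|v_\Lambda\|_2^2\le(\kappa+1)/D^2=1
\]
for every $(2\mathbf s,\mathbf M)$-sparse set $\Lambda$. Let $\Omega$ be the diagonal matrix with entries $e^{-3\mathrm i\phi/2}$ on $S$ and $e^{\mathrm i\phi/2}$ on $S^c$, and put
\[
K=\Omega\left((1+e^{2\mathrm i\phi})vv^{\top}-I\right)\Omega,\qquad F=\tfrac12(K+K^*).
\]
The matrix $(1+e^{2\mathrm i\phi})v_\Lambda v_\Lambda^{\top}-I$ is normal, and its eigenvalues lie on the segment from $-1$ to $e^{2\mathrm i\phi}$. Its norm is therefore at most $1$. Since $\Omega$ is diagonal and unitary,
\begin{equation}\label{eq:F}
|\langle Fx,x\rangle|\le\|x\|_2^2\qquad\text{for }x\in\Sigma_{2\mathbf s,\mathbf M}.
\end{equation}

\textbf{Step II.} As $1+e^{2\mathrm i\phi}=De^{\mathrm i\phi}$, the block form of $F$ with respect to $S$ and $S^c$ is
\[
F=\begin{pmatrix}D\cos(2\phi)\,v_Sv_S^{\top}-\cos(3\phi)I&Dv_Sv_T^{\top}\\ Dv_Tv_S^{\top}&D\cos(2\phi)\,v_Tv_T^{\top}-\cos(\phi)I\end{pmatrix}.
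\]
Using $\cos2\phi=D^2/2-1$ and $\cos3\phi=(D^3-3D)/2$, we obtain
\[
Fv_S=\frac1Dv_S+\frac\kappa Dv_T,\qquad Fv_T=\frac3Dv_S+\left(D-\frac3D\right)v_T.
\]
Hence $h=3v_S+\kappa v_T$ satisfies $Fh=Dh$. By taking the trace, the other eigenvalue on the span of $v_S$ and $v_T$ is $-2/D$. Each remaining eigenvalue is $-\cos3\phi$ or $-\cos\phi$.

\textbf{Step III.} It follows that $I-F/D$ is positive semidefinite. Its square root $U$ has $Uh=0$, and $\dtwo(U)\le1/D$ by \eqref{eq:F}. Both sides of \eqref{eq:bad} equal $3\sw/(Dw_i\sqrt s)$, so $U$ fails.
\end{proof}

The other examples are scaled projections, as in \cite{DG,CZ,BH,TGV}.

\begin{lemma}\label{lem:proj}
Let $h\ne0$, and let $\Lambda$ maximise $\|h_\Lambda\|_2$ among $\kM$-sparse sets. There is a matrix $U$ with $Uh=0$ and
\[
\frac1{\dk(U)}=1+\frac{2\|h_{\Lambda^c}\|_2^2}{\|h_\Lambda\|_2^2}.
\]
\end{lemma}

\begin{proof}
Call the right side $1/\delta$, and let $U=\sqrt{1+\delta}\,(I-hh^*/\|h\|_2^2)$. For unit vectors $x\in\Sigma_{\mathbf k,\mathbf M}$, the quantity $\|Ux\|_2^2$ is at most $1+\delta$, and its minimum is $(1+\delta)\|h_{\Lambda^c}\|_2^2/\|h\|_2^2=1-\delta$.
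\end{proof}

Let $N\ge0$ be an integer with $2s+N\ge k$. Let $h$ equal $1$ on $2s+N$ indices of $L_i$, including those in $S$. For $j\ne i$, let it equal $Nw_j/(w_is(\kappa_i-1))$ on $S\cap L_j$, and let it vanish elsewhere. Both sides of \eqref{eq:bad} equal $w_i(s+N)$. Lemma \ref{lem:proj} therefore gives a failing matrix with
\begin{equation}\label{eq:flat}
\frac1{\dk}=1+\frac{2(2s+N-k)}{k+N^2/(s(\kappa_i-1))}.
\end{equation}
If $l=1$, we use only $N=0$ and read the denominator as $k$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}, part 2]
Take $k=2s$, and let $N$ be an integer nearest to $J$. Since $\Gamma(\kappa)=1+J/(2s)$, formula \eqref{eq:flat} becomes
\[
\frac1{\dtwo}=1+\frac{NJ^2}{s(J^2+N^2)}=\Gamma(\kappa)-\frac J{2s}\,\frac{(N-J)^2}{J^2+N^2}.
\]
This gives the first inequality in \eqref{eq:round}. The second holds because $|N-J|\le1/2$ and $J>2s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gensharp}]
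Suppose first that $D>2$, and put $J=k(D+1)-4s$. Equality in \eqref{eq:Psi} says that $s(\kappa_i-1)=(D-1)J$, so $J\ge0$. Take $N=\lfloor J\rfloor$. Then $2s+N-k\ge kD-2s-1>0$, and the denominator in \eqref{eq:flat} is at most $k+J/(D-1)=2(kD-2s)/(D-1)$. Hence
\[
\frac1{\dk}\ge D-\frac{D-1}{kD-2s}\ge D-\frac1{k-s}.
\]

Now suppose that $D\le2$, and put $p=k-s$, so that $s\kappa_i=p(D^2-1)$. Let $J=p(D+1)$ and $N=\lceil J\rceil$. Let $h$ equal $1$ on $N$ indices of $L_i\setminus S$, equal $Nw_iw_j/\sw$ on $S\cap L_j$ for each $j$, and vanish elsewhere. Equality holds in \eqref{eq:bad}. The entries on $S\cap L_i$ are $N/(s\kappa_i)\ge1/(D-1)\ge1$. So, in Lemma \ref{lem:proj},
\[
\|h_\Lambda\|_2^2=p+\frac{N^2}{p(D^2-1)}\le\frac{N^2}{J^2}\cdot\frac{2pD}{D-1},\qquad\|h_{\Lambda^c}\|_2^2=N-p\ge\frac NJ\,pD.
\]
It follows that $1/\dk\ge1+(D-1)J/N\ge D-1/p$. In both cases $h$ uses at most $k(D+1)$ indices of $L_i$.
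\end{proof}

\begin{remark}\label{rem:l2}
As in \cite{BH}, let $x$ consist of $N>2s_i$ ones in a level with $\kappa_i=\kappa$. Lemma \ref{lem:proj} gives a matrix with $Ux=0$ and $\dtwo=s_i/(N-s_i)$. For $y=0$ and $\epsilon=0$ we have $\widetilde x=0$, and
\[
\|x-\widetilde x\|_2=\sqrt N>\sqrt{N-s_i}=\sqrt{\kappa\,\dtwo}\;\frac{\sig}{\sqrt{\sw}}.
\]
Thus the coefficient of $\sig$ in \eqref{eq:main2} is optimal up to the factor $2C$.
\end{remark}

\subsection{Proof of Proposition \ref{prop:one}}

Let the first level have standard basis $e_1,\dots,e_{N+1}$. Let $e_0$ be the normalised indicator of $s_2$ indices of the second level, where $s_2$ is chosen below. Define a symmetric matrix $F$ on the span of these vectors by requiring its submatrices on $(e_0,e_1,e_j)$ and $(e_0,e_j,e_{j'})$, for distinct $j,j'\ge2$, to be
\[
F_1=\begin{pmatrix}0&\frac12&\frac1{\sqrt2}\\[3pt]\frac12&-\frac25&\frac35\\[3pt]\frac1{\sqrt2}&\frac35&-\frac3{10}\end{pmatrix},\qquad
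F_2=\begin{pmatrix}0&\frac1{\sqrt2}&\frac1{\sqrt2}\\[3pt]\frac1{\sqrt2}&-\frac3{10}&\frac3{10}\\[3pt]\frac1{\sqrt2}&\frac3{10}&-\frac3{10}\end{pmatrix}.
\]
Extend $F$ by zero on the orthogonal complement. The eigenvalues of $F_2$ are $\pm1$ and $-3/5$. The Schur complements of the first entry in $I-F_1$ and $I+F_1$ have positive diagonals, and their determinants are
\[
\tfrac{23}{25}-\left(\tfrac35+\tfrac1{2\sqrt2}\right)^2>0\qquad\text{and}\qquad\tfrac7{100}-\left(\tfrac35-\tfrac1{2\sqrt2}\right)^2>0.
\]
Hence $F_1$ and $F_2$ have norm at most $1$, and \eqref{eq:F} holds.

In the basis $e_0,\dots,e_{N+1}$, the off-diagonal entries of $F$ are positive. By the Perron--Frobenius theorem and symmetry, its largest eigenvalue $D$ has an eigenvector
\[
h=e_0+ae_1+\frac bN\sum_{j\ge2}e_j,\qquad a,b>0.
\]
Testing $F$ on $\sum_{j\ge2}e_j$ shows that $D\to\infty$ as $N\to\infty$. The first two rows of $Fh=Dh$ are
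\[
\frac a2+\frac b{\sqrt2}=D,\qquad\frac12-\frac{2a}5+\frac{3b}5=Da,
\]
and they imply that $a\to3\sqrt2/5$.

The numbers $a,b,D$ do not depend on $s_2$, so we may take $s_2=\lceil(b-a)^2\rceil$. Then $\sqrt{s_2}+a\ge b$, which is \eqref{eq:bad}. Thus $U=(I-F/D)^{1/2}$ fails, and $\dtwo(U)\le1/D$. Finally, $\kappa=1+s_2$, and
\[
D-\Gamma(\kappa)=D-1-\frac{b-a}{\sqrt2}+o(1)\longrightarrow\frac35\left(1+\frac1{\sqrt2}\right)-1>0.
\]
Any sufficiently large $N$ therefore gives the required pattern.\qed

\subsection{Proof of Theorem \ref{thm:convex}}

We symmetrise $R$, read off weights from its gradient, and transfer a failing matrix from those weights to $R$. Let $\delta_0=\sup_w\thr_{\mathbf k}(w)$. This is at most $1$, since the zero matrix fails.

\textbf{Step I.} Let $\mathcal G$ be the compact group generated by diagonal unitary matrices and permutations within levels. Let $\overline R(x)$ be the Haar average of $R(Qx)$ over $Q\in\mathcal G$. If $\dk(U)<\thr_{\mathbf k}(R)$, then the same is true of every $UQ^{-1}$. So $R(Qx+Qh)>R(Qx)$ whenever $x\in\Sigma_{\mathbf s,\mathbf M}$ and $0\ne h\in\ker U$. Averaging over $Q$ shows that $\thr_{\mathbf k}(\overline R)\ge\thr_{\mathbf k}(R)$. We may therefore assume that $R$ is $\mathcal G$-invariant. We may also assume that $R$ is not constant, since otherwise every matrix with non-trivial kernel fails.

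\textbf{Step II.} Fix $S$ with $s_i$ elements in each level. The function $R$ is not constant on the open positive orthant of $\R^S$. Otherwise it would be constant on $\Sigma_{\mathbf s,\mathbf M}$, hence bounded above on the convex hull $\C^n$ of this set, and hence constant. A finite convex function is locally Lipschitz and differentiable almost everywhere. So there is a point $x$ in this orthant at which $R|_{\R^S}$ has a gradient $\pi\ne0$. As $R$ is convex and even in each coordinate, $\pi\ge0$. Set
\[
w_i=\min_{j\in S\cap L_i}\pi_j\ge0.
\]
We keep the notation $\|\cdot\|_{1,w}$, although some of these weights may vanish.

Let $\xi$ be any subgradient of $R|_{\R^n}$ at $x$. Then $\xi_S=\pi$. For $j\in S\cap L_i$ and $j'\in L_i\setminus S$, invariance gives $R(x-x_je_j\pm x_je_{j'})=R(x)$. The subgradient inequality yields $|\xi_{j'}|\le\pi_j$, and so $|\xi_{j'}|\le w_i$. The directional derivative $R'(x;\cdot)$ is the maximum of $\langle\xi,\cdot\rangle$ over all subgradients. Writing $1_S$ for the indicator of $S$, we conclude that
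\begin{equation}\label{eq:dir}
R'(x;h-t1_S)\le\|h_{S^c}\|_{1,w}-\|h_S\|_{1,w}-t\|\pi\|_1
\end{equation}
for every $t>0$ and every real $h$ with non-positive entries.

\textbf{Step III.} For each integer $N\ge1$, choose $U_N$ that fails for the weights $w_i+1/N$ and has $\dk(U_N)\le\delta_0+1/N$. Replacing $U_N$ by $(U_N^*U_N)^{1/2}$, we may take it to be square. Its kernel contains a unit vector $h_N$ that satisfies \eqref{eq:bad} for these weights and some $\sM$-sparse set. After enlarging that set and acting by $\mathcal G$, we may assume that the set is $S$ and that $h_N$ is real and non-positive.

The columns of $U_N$ are bounded, so a subsequence of $(U_N,h_N)$ converges to some $(U,h)$. The limit satisfies $\dk(U)\le\delta_0$, $Uh=0$, $\|h\|_2=1$ and $\|h_S\|_{1,w}\ge\|h_{S^c}\|_{1,w}$. For $t>0$, let $h'=h-t1_S$. By \eqref{eq:dir}, $R'(x;h')<0$. Hence $U(I-h'h'^*/\|h'\|_2^2)$ fails for $R$. This matrix tends to $U$ as $t\to0$, which proves that $\thr_{\mathbf k}(R)\le\delta_0$.

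\textbf{Step IV.} For the numbered claims, it now suffices to bound $\thr_{2\mathbf s}(w)$ for arbitrary positive weights $w$. Choose $i$ with $\kappa_i\ge l$. Decrease the weights of the other levels, if necessary, to obtain positive weights $w'$ for which $\kappa_i=l$. The constructions for Theorem \ref{thm:sharp} use only the value of $\kappa_i$, and not its maximality. They therefore apply to $w'$ with $l$ in place of $\kappa$, and the hypotheses on $n_i$ leave enough room for them. In both constructions $h_{S^c}$ is supported in $L_i$, so
\[
\|h_S\|_{1,w}\ge\|h_S\|_{1,w'}=\|h_{S^c}\|_{1,w'}=\|h_{S^c}\|_{1,w}.
\]
The same matrices thus fail for $w$, and this gives both bounds. If $2(l-1)$ is a perfect square, then $J$ is an integer and the rounding term vanishes.\qed

\end{document}
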